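# Standard vs. Reduced Genus-One Gromov-Witten Invariants via the Gauss Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zinger's formula comparing the standard and reduced genus-one Gromov-Witten invariants, for all compact symplectic manifolds and all descendant insertions. The iterated blowups of spaces of genus-zero curves and maps in the original proof are replaced by the closure of the graph of a Gauss map, on which a single divisor has to be computed. The string equation then identifies the coefficients.

**Contents**

1. Introduction
2. Overview
3. Proof of Theorem 1A

## 1 Introduction

Genus-one GW-invariants count tori, but they also receive contributions from rational curves with a contracted torus attached. The reduced invariants, constructed by Zinger in [Z2], discard these contributions. They satisfy a hyperplane relation [LZ] and are accessible to localization [VZ, Z5]. One returns to the standard invariants by the main theorem of [Z4], which expresses the difference in terms of genus-zero invariants. We give a simpler proof of that theorem in its full generality.

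By [Z2, Proposition 3.1], the difference is a count of zeros of affine bundle maps. Their linear parts come from the derivative of a genus-zero map at a marked point. The difficulty is that this derivative vanishes along many boundary strata.

One remedy is to subtract the contributions of these strata, then the contributions to those contributions, and so on. This is done for a related problem in [Z1]. Another, which goes back to Ionel [I], is to blow up the strata in turn. The proof in [Z4] takes this route. It uses three towers of blowups, follows proper transforms and normal bundles through them by induction, and must justify these steps for spaces that are not complex manifolds. The algebraic proofs for the quintic [CL] and for projective complete intersections [LO] also rest on iterated blowups. Xu [X] defines reduced invariants in all genera and refers to [Z4] for the genus-one comparison.

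We do not resolve the derivative. It defines a Gauss map to $\mathbb P(TX)$, and the closure of the graph of this map, though singular, has a fundamental class. The derivative is a section of a line bundle on this closure, so its divisor can be read off at generic points. Each piece of the divisor is the product of a space of genus-zero curves and another such closure. Thus one identity expresses the genus-zero invariants through integrals over the graphs, and inverting it is a substitution in power series. Without marked points, the substitution is $y=e^s-1$. The coefficients $(-1)^m(m-1)!/24$ found in [Z4] are the derivatives of $-\frac1{24}\log(1+y)$ at $0$.

*Remark:* Comparing the two hyperplane classes on the graph of a rational map is classical [F, Section 4.4]. The same algebra underlies the comparison of descendants and ancestors in [KM]. The dimension counts below are of the kind used in [Z1, Z2]. Like [Z4], we take the gluing analysis from [Z2] and the spaces defining the coefficients from [VZ]. No result of [Z4] is used.

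Section 2 states the theorem and reduces it to three propositions. These are proved in Subsections 3.1, 3.3, and 3.4. Subsection 3.2 lists the analytic facts that we quote.

## 2 Overview

### 2.1 Gromov-Witten Invariants

Let $(X,\omega)$ be a compact symplectic manifold of real dimension $2n$, with a compatible almost complex structure $\mathcal J$. Fix $\beta\in H_2(X;\mathbb Z)-0$ and $k\ge0$. Put $[k]=\{1,\dots,k\}$ and $D=\langle c_1(TX),\beta\rangle+k$. Unless stated otherwise, dimension means half the real dimension.

Fix integers $c_j\ge0$ and classes $\mu_j\in H^*(X;\mathbb Z)$ such that
$$\mu=\prod_{j=1}^k\psi_j^{c_j}\,\mathrm{ev}_j^*\mu_j$$
has degree $2D$. The standard and reduced invariants, $\mathrm{GW}^\beta_{1,k}(\mu)$ and $\mathrm{GW}^{\beta;0}_{1,k}(\mu)$, are the values of $\mu$ on the virtual classes of $\overline{\mathfrak M}_{1,k}(X,\beta;\mathcal J)$ and of its main component. For $J\subset[k]$, let
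$$\mathbf c_J=(c_j)_{j\in J},\qquad p_J=\sum_{j\in J}c_j,\qquad \psi^{\mathbf c_J}=\prod_{j\in J}\psi_j^{c_j}.$$

For $m\ge1$, let $\overline{\mathfrak T}_{m,J}$ be the space of $m$-tuples of genus-zero stable maps, of nonzero degrees adding up to $\beta$, such that

- each map has a special marked point $x_0$, and these $m$ points have the same image $\mathrm{ev}_0\in X$;
- the other marked points are indexed by $[k]-J$ and are distributed among the maps in any way.

This space is denoted $\overline{\mathfrak M}_{(m,[k]-J)}(X,\beta;\mathcal J)$ in [Z4]. It is empty for large $m$, and its virtual dimension is
$$D_{m,J}=D+n-2m-|J|.$$

We write $TX$ for $\mathrm{ev}_0^*TX$. Let $L_i$ be the tangent line at the special point of the $i$th map, and let $V=\bigoplus_iL_i$. Then $c(V)^{-1}=\sum_p\eta_p$, where $\eta_p$ is the sum of all degree-$p$ monomials in the $m$ classes $\psi_0=c_1(L_i^*)$. Let $\mu_{m,J}$ be the class obtained from $\mu$ by replacing its $j$th factor with $\mathrm{ev}_0^*\mu_j$ for each $j\in J$. Define
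$$G_{m,J}=\frac1{m!}\Big\langle \mu_{m,J}\,\frac{c(TX)}{c(V)},\,[\overline{\mathfrak T}_{m,J}]^{vir}\Big\rangle .$$
In the notation of [Z4], with $d=n-2m-|J|+p_J$,
$$G_{m,J}=\sum_{p=0}^d\mathrm{GW}^\beta_{(m,J)}\big(\eta_p,c_{d-p}(TX);\mu\big).$$
Define $\widetilde G_{m,J}$ in the same way, with each $\psi_0$ replaced by its pullback $\tilde\psi_0$ under the map that forgets all marked points except $x_0$.

### 2.2 Main Theorem

The coefficients are integrals over blowups $\widetilde{\mathcal M}_{1,(I,J)}$ of $\overline{\mathcal M}_{1,I\sqcup J}$, defined in [VZ, Section 2] as follows. Let $\rho$ be a nonempty collection of disjoint subsets of $I\sqcup J$, each meeting $I$ and having at least two elements. It determines the locus of curves with a rational tail marked by each of these subsets. Write $\rho'\preceq\rho$ if every member of $\rho$ lies in a member of $\rho'$. The proper transforms of these loci are blown up in increasing order, which gives exceptional divisors $E_\rho$. Put
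$$\tilde\psi=\lambda+\sum_\rho E_\rho,$$
where $\lambda=c_1(\mathbb E)$ is the Hodge class. If $I=\emptyset$, nothing is blown up and $\tilde\psi=\lambda$.

We use three families of numbers:
$$a_m(\mathbf c_J)=\int_{\widetilde{\mathcal M}_{1,([m],J)}}\frac{\psi^{\mathbf c_J}}{1+\tilde\psi},\qquad
f_m(\mathbf c_J)=\int_{\overline{\mathcal M}_{1,[m]\sqcup J}}\frac{\psi^{\mathbf c_J}}{1+\lambda},\qquad
b_m(\mathbf c_J)=\int_{\overline{\mathcal M}_{0,\{0\}\sqcup[m]\sqcup J}}\frac{\psi^{\mathbf c_J}}{1-\psi_0}.$$
The first two are defined for $m+|J|\ge1$. The third is defined for $m\ge1$, with $b_1(\emptyset)=1$, and is a multinomial coefficient. In the notation of [Z4],
$$a_m(\mathbf c_J)=(-1)^{m+|J|-p_J}\big\langle m+|J|-p_J;\mathbf c_J\big\rangle_{([m],J)}.$$

**Theorem 1A** (Zinger). *For all $(X,\omega)$, $\beta$, $k$, and $\mu$ as above,*
$$\mathrm{GW}^\beta_{1,k}(\mu)-\mathrm{GW}^{\beta;0}_{1,k}(\mu)=\sum_{m\ge1}\sum_{J\subset[k]}a_m(\mathbf c_J)\,G_{m,J}.$$

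**Theorem 1B** (Zinger). *The same difference equals $\sum_{m,J}\Theta_{m,J}\,\widetilde G_{m,J}$, where*
$$\Theta_{m,J}=\sum_{J=J_0\sqcup\dots\sqcup J_m}a_m(\mathbf c_{J_0})\prod_{i=1}^mb_1(\mathbf c_{J_i}).$$

The second form follows from the first in the same way as in [Z4]. On a space of genus-zero maps, $\psi_0-\tilde\psi_0$ is the sum of the virtual divisors on which a contracted sphere carries $x_0$, one node, and a nonempty set $J'$ of other marked points [P]. Such a divisor is the product of $\overline{\mathcal M}_{0,\{0,1\}\sqcup J'}$ and a space of maps. On it, $\psi_0$ comes from the first factor and $\tilde\psi_0$ from the second. Applying
$$\frac1{1-\psi_0}=\frac1{1-\tilde\psi_0}+\frac{\psi_0-\tilde\psi_0}{(1-\psi_0)(1-\tilde\psi_0)}$$
to each of the $m$ maps gives
$$G_{m,J_0}=\sum_{J_1,\dots,J_m}\ \prod_{i=1}^mb_1(\mathbf c_{J_i})\ \widetilde G_{m,J_0\sqcup\dots\sqcup J_m}.$$
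Substituting this into Theorem 1A gives Theorem 1B.

### 2.3 Outline of the Proof

Call $(m,J)$ *admissible* if $p_J\le m+|J|$. For all other pairs, $a_m(\mathbf c_J)=f_m(\mathbf c_J)=0$.

A *refinement* of $(m,J)$ is a tuple $\varrho=(m_i,J_i)_{i\in[m]}$ of positive integers $m_i$ and disjoint subsets $J_i\subset[k]-J$. Put
$$m_\varrho=\sum_im_i,\qquad J_\varrho=J\sqcup\bigsqcup_iJ_i,\qquad b(\varrho)=\prod_i\frac{b_{m_i}(\mathbf c_{J_i})}{m_i!}.$$
In (3.6) we define numbers $N_{m,J}$ as integrals over graphs of Gauss maps.

**Proposition 2.1.** $\displaystyle\ \mathrm{GW}^\beta_{1,k}(\mu)-\mathrm{GW}^{\beta;0}_{1,k}(\mu)=\sum_{m,J}\frac{f_m(\mathbf c_J)}{m!}\,N_{m,J}$.

**Proposition 2.2.** *If $(m,J)$ is admissible, then* $\displaystyle\ m!\,G_{m,J}=\sum_\varrho b(\varrho)\,N_{m_\varrho,J_\varrho}$.

**Proposition 2.3.** *For $m'\ge1$ and $J'\subset[k]$,*
$$\frac{f_{m'}(\mathbf c_{J'})}{m'!}=\sum_{m,J}\ \sum_{\varrho:\,(m_\varrho,J_\varrho)=(m',J')}\frac{a_m(\mathbf c_J)}{m!}\,b(\varrho).$$

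To obtain Theorem 1A, substitute Proposition 2.3 into Proposition 2.1 and sum over $\varrho$ using Proposition 2.2.

## 3 Proof of Theorem 1A

### 3.1 Intersections on Moduli Spaces of Curves

We need only the following recursions for the numbers $a_m$. They are [Z3, Theorem 1.1]; a short proof is included for completeness. Here $\mathbf c-e_j$ is $\mathbf c$ with $c_j$ lowered by one, and terms with a negative entry are zero.

**Lemma 3.1.** *For $m\ge1$,*

- (R1) $\ a_m(\mathbf c)=a_{m-1}(\mathbf c,0)$ *if all entries of $\mathbf c$ are positive;*
- (R2) $\ a_m(\mathbf c,0)=-m\,a_m(\mathbf c)+\sum_ja_m(\mathbf c-e_j)$.

*Proof.* Let $I=[m]$. For $i\in I$, let $\Delta_i$ be the divisor of curves whose $i$th point lies on a rational tail, so that $\psi_i=\lambda+\Delta_i$. By [VZ, Section 2], $\Delta_i$ pulls back to the sum of those $E_\rho$ for which $i$ lies in a member of $\rho$, and the $E_\rho$ through any point form a chain. Taking $i$ from the largest element of the chain shows that $\Delta=\sum_\rho E_\rho$ is locally the largest of the $\Delta_i$; compare [RSW]. By the projection formula, $a_m$ can be computed with $\tilde\psi=\lambda+\max_i\Delta_i$ on any proper birational model on which this maximum exists locally.

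For (R1), move an element $i$ from $I$ to $J$. If the smallest tail carrying $i$ carries another $i'\in I$, then $\Delta_i\le\Delta_{i'}$ nearby. So the maximum changes only over the boundary divisors whose tail is marked by $\{i\}\sqcup J_1$ with $J_1\subset J$. The class $\psi^{\mathbf c}$ vanishes on these divisors, since $\dim\overline{\mathcal M}_{0,|J_1|+2}<|J_1|$.

For (R2), let $\pi:C\to Y=\widetilde{\mathcal M}_{1,(I,J)}$ be the universal curve, with its disjoint sections $S_l$, $l\in I\sqcup J$. We use primes for objects on $Y$. Then $\Delta_i=\pi^*\Delta_i'+S_i$. For each $i\in I$, blow up the intersection of $S_i$ and $\pi^*(\Delta'-\Delta_i')$. Subtracting the exceptional divisor from these two divisors leaves disjoint effective divisors $\tilde S_i\cong Y$ and $Z_i$, and
$$\Delta_i=\pi^*\Delta'+\tilde S_i-Z_i.$$
Near every point some $Z_i$ is zero. Hence the maximum is $\pi^*\Delta'+\sum_i\tilde S_i$, and it equals $\Delta_i$ near $\tilde S_i$. Thus $\tilde\psi=\pi^*\tilde\psi'+\sum_i\tilde S_i$ and $\tilde\psi|_{\tilde S_i}=\psi_i|_{\tilde S_i}=0$. This gives the first of the identities
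$$\frac1{1+\tilde\psi}=\frac{1-\sum_i\tilde S_i}{1+\pi^*\tilde\psi'},\qquad \psi_j^{c_j}=\pi^*\psi_j^{c_j}+S_j\,\pi^*\psi_j^{c_j-1}\quad(j\in J).$$
The second is standard. Multiplying them and integrating gives (R2). ∎

*Proof of Proposition 2.3.* Let
$$F(s,t)=\sum_{m,l\ge0}\ \sum_{\mathbf c\in\mathbb Z_{\ge0}^l}f_m(\mathbf c)\,\frac{s^m}{m!}\,\frac{t_{c_1}\cdots t_{c_l}}{l!},$$
with undefined terms omitted. Form $B(s,t)$ and $A(y,t)$ in the same way from $b_m$ and $a_m$. By the Leibniz rule, the proposition follows from
$$A\big(B(s,t),t\big)=F(s,t).\tag{3.1}$$
Since $B=s(1+\cdots)$, there is a unique series $A^*$ with $A^*(B,t)=F$. We show that $A^*=A$.

Let $\mathcal L=\partial_{t_0}-\sum_{c\ge0}t_{c+1}\partial_{t_c}$. The string equations in genus one and genus zero, with $f_0(0)=-\frac1{24}$ and $b_1(0)=b_1(\emptyset)$, read
$$\mathcal LF=-\tfrac1{24},\qquad\mathcal LB=B.$$
By the chain rule, $(\mathcal L+y\partial_y)A^*=-\frac1{24}$. So the coefficients of $A^*$ satisfy (R2).

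In $f_m$ and $b_m$, a point of $[m]$ plays the same role as a point with $c_j=0$. Therefore $(\partial_s-\partial_{t_0})F=0$, while $(\partial_s-\partial_{t_0})B$ is the generating series of the numbers $b_1(\mathbf c)$. If $\mathbf c$ is nonempty and has positive entries, then $b_1(\mathbf c)=0$ for dimensional reasons. So the last series equals $1$ at $t_0=0$. By the chain rule, $\partial_yA^*=\partial_{t_0}A^*$ at $t_0=0$, which is (R1).

Finally, $A^*(0,t)=F(0,t)=A(0,t)$. The two recursions determine all coefficients from those with $m=0$, by induction on $m$ and then on the length of $\mathbf c$. Thus $A^*=A$. ∎

### 3.2 Analytic Setup

We work in the framework in which the reduced invariants are defined [Z2, Subsections 1.3 and 1.4]. Perturbations of the Cauchy-Riemann equation are small multisections, and strata are weighted branched orbifolds. Local statements refer to one branch in a uniformizing chart.

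A genus-one map is *degenerate* if it has degree zero on its principal part, the torus or circle of spheres. Its *ghost* is the largest connected union of degree-zero components containing this part. The ghost of a map in a tuple is the largest such union containing $x_0$; there may be none. Deleting the ghosts from a degenerate map or a tuple $u$ leaves a tuple without ghosts. We call it the *core* of $u$ and index its maps by a set $\chi(u)$.

We use *effectively supported* perturbations. These vanish near the ghosts and the points $x_0$, also after small deformations of the map. Solutions are then constant on the ghosts and $\mathcal J$-holomorphic near them and near $x_0$. For $h\in\chi(u)$, the derivative of the $h$th core map at its special point gives a vector $\mathcal D_h(u)\in TX$, defined up to a nonzero scalar. Let $\Lambda(u)$ be the span of these vectors. For tuples, there is also the continuous homomorphism
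$$\mathcal D:V\to TX,\qquad\mathcal D(w_1,\dots,w_m)=\sum_idu_i(w_i).$$

As with the good perturbations of [Z2, Section 3], we perturb each degenerate map and each tuple by the perturbation of its core. To arrange this, choose $S_m$-invariant perturbations for tuples by descending induction on $m+|J|$. They are already prescribed on the closed set of tuples with ghosts, and we extend them generically over its complement. Last, extend generically to a perturbation $\nu$ for all genus-one maps.

From now on, $\overline{\mathfrak T}_{m,J}$ and $\overline{\mathfrak M}=\overline{\mathfrak M}_{1,k}(X,\beta;\mathcal J,\nu)$ denote the perturbed spaces. We quote four facts.

**(A1) Transversality** [Z2, Subsection 1.4]. A stratum of $\overline{\mathfrak T}_{m,J}$ with $e$ nodes is regular, of dimension $D_{m,J}-e$, and the main stratum represents the virtual class. Over each stratum without ghosts, the equation $\mathcal Dw=0$ on $\mathbb PV$ is transverse. The strata of nondegenerate maps in $\overline{\mathfrak M}$ are regular.

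**(A2) The main component** [Z2, Theorems 1.4 and 1.5]. Let $R\subset\overline{\mathfrak M}$ be the set of degenerate maps for which the vectors $\mathcal D_h(u)$ are linearly dependent. The union $\overline{\mathfrak M}^0$ of $R$ and the nondegenerate maps is compact. Its main stratum represents the reduced virtual class.

In the next two statements, $u$ ranges over a small open subset $U$ of a stratum, and $z=(z_e)$ consists of one small complex gluing parameter for each node. For $h\in\chi(u)$, let $\rho_h(z)$ be the product of the $z_e$ over the nodes that separate the $h$th core map from $x_0$, or from the principal part. Bundles are suitably trivialized, and the error terms are continuous and uniform in $u$.

**(A3) Gluing in genus zero** [Z2, Subsection 2.4]. Gluing gives an orientation-preserving chart $(u,z)\mapsto u_z$ on $\overline{\mathfrak T}_{m,J}$. If the $h$th core map belongs to the $i$th map of the tuple, put $x_h=w_i\rho_h(z)$. Then, as $z\to0$,
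$$\mathcal D|_{u_z}(w)=\sum_hx_h\mathcal D_h(u)+o(|x|).$$

**(A4) Gluing in genus one** [Z2, Section 3]. Let $\nu'$ be a generic perturbation with no support condition. Its projection to the cokernel of the linearized operator is a generic multisection $\bar\nu$ of $\mathbb E^*\otimes TX$ over the degenerate maps. For small $\tau>0$, the $(\nu+\tau\nu')$-holomorphic maps near $U$ with smooth domains correspond, preserving orientations, to the pairs $(u,z)$ with all $z_e\neq0$ and
$$\sum_h\rho_h(z)\mathcal D_h(u)+\tau\bar\nu(u)+o\big(|\rho(z)|+\tau\big)=0,$$
where the error estimate holds as $(z,\tau)\to0$. This is the gluing estimate behind [Z2, Proposition 3.1], with no constraints imposed at the marked points.

The rest of the argument is topological. We use rational Borel-Moore homology $H_*$, which is dual to compactly supported Čech cohomology $H_c^*$. For a locally closed subset $Y$ of a stratified space, write $\dim Y\le d$ if $Y$ is covered by countably many smooth maps from manifolds of real dimension at most $2d$ into strata. In that case $H_i(Y)=0$ for $i>2d$. Hence, whenever $Y'\subset Y$ is closed and $\dim Y'\le d-1$,
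$$H_i(Y)\cong H_i(Y-Y'),\qquad H^i_c(Y-Y')\cong H_c^i(Y)\qquad\text{for }i\ge2d.\tag{3.2}$$
If moreover $Y-Y'$ is an oriented orbifold of dimension $d$, then $Y$ has a fundamental class, and any class in $H_{2d}(Y)$ is determined by its multiplicities along $Y-Y'$.

For a refinement $\varrho$ of $(m,J)$, let
$$I_\varrho=\{i:(m_i,J_i)\ne(1,\emptyset)\},\qquad K_\varrho=\prod_{i\in I_\varrho}\overline{\mathcal M}_{0,\{0\}\sqcup[m_i]\sqcup J_i}.$$
Attaching ghosts defines maps
$$\iota_\varrho:K_\varrho\times\overline{\mathfrak T}_{m_\varrho,J_\varrho}\to\overline{\mathfrak T}_{m,J},\qquad
\iota_{m,J}:\overline{\mathcal M}_{1,[m]\sqcup J}\times\overline{\mathfrak T}_{m,J}\to\overline{\mathfrak M}.$$
For the first, the $m_\varrho$ maps are grouped into consecutive blocks of sizes $m_i$.

Let $R_{m,J}\subset\overline{\mathfrak T}_{m,J}$ be the set where the vectors $\mathcal D_h(u)$ are dependent, and let $\mathfrak T^\circ_{m,J}$ be its complement. The set $R_{m,J}$ is closed, being the preimage of $\overline{\mathfrak M}^0$ under attaching a fixed torus.

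By (A1), the dependent cores in $\overline{\mathfrak T}_{m',J'}$ form a set of dimension at most
$$D_{m',J'}+(m'-1)-n=D-m'-|J'|-1.$$
The ghosts add at most $m'+|J'|-m-|J|$ parameters for a tuple in $\overline{\mathfrak T}_{m,J}$, and at most $m'+|J'|$ for a genus-one map. Thus
$$\dim R_{m,J}\le D-m-|J|-1,\qquad\dim R\le D-1.\tag{3.3}$$

By (3.2), $\mu$ has a unique lift $\hat\mu\in H^{2D}_c(\overline{\mathfrak M}-R)$. If $(m,J)$ is admissible, the class $\mu_{m,J}$, of degree $2(D-p_J)$, likewise has a unique lift $\hat\mu_{m,J}\in H_c^*(\mathfrak T^\circ_{m,J})$. Otherwise we set $\hat\mu_{m,J}=0$. These lifts satisfy
$$\iota_\varrho^*\hat\mu_{m,J}=\psi^{\mathbf c_{J_\varrho-J}}\times\hat\mu_{m_\varrho,J_\varrho}\quad\text{if $(m,J)$ is admissible},\tag{3.4}$$
$$\iota_{m,J}^*\hat\mu=\psi^{\mathbf c_J}\times\hat\mu_{m,J}.\tag{3.5}$$
Indeed, both identities hold without hats. If the pair on the right is not admissible, the $\psi$-monomial vanishes for dimensional reasons. So in every case the two sides lift the same class. The lift is unique because the preimages of $R_{m,J}$ and $R$ also satisfy the bounds (3.3).

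### 3.3 Topological Computations in Genus Zero

Over the tuples in $\mathfrak T^\circ_{m,J}$ with smooth domains, $\mathcal D$ is injective. It therefore defines a *Gauss map* $[w]\mapsto[\mathcal Dw]$ from $\mathbb PV$ to $\mathbb P(TX)$. Let
$$\Gamma=\Gamma_{m,J}\subset\mathbb PV\times_{\mathfrak T^\circ_{m,J}}\mathbb P(TX)$$
be the closure of its graph. The points of $\Gamma$ are triples $(u,[w],\ell)$ with $\mathcal Dw\in\ell$.

Let $\gamma\subset V$ and $\gamma'\subset TX$ be the tautological line bundles, and put
$$\xi=c_1(\gamma^*),\qquad\xi'=c_1(\gamma'^*),\qquad Q=TX/\gamma'.$$
Then $\mathcal D$ defines a section $\sigma$ of $\mathrm{Hom}(\gamma,\gamma')$ over $\Gamma$.

If $I_\varrho\ne\emptyset$, let $P_\varrho=\mathbb P\big(\bigoplus_{i\in I_\varrho}L_i\big)\to K_\varrho$, where $L_i$ is the tangent line at the point $0$ of the $i$th curve. On $P_\varrho\times\Gamma_{m_\varrho,J_\varrho}$, define the proper map
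$$j_\varrho\big((C,[w]),(u,[w'],\ell)\big)=\big(\iota_\varrho(C,u),[w],\ell\big).$$

**Lemma 3.2.** *The space $\Gamma$ has a fundamental class of dimension $q=D_{m,J}+m-1$. The maps $j_\varrho$ take values in $\Gamma$, and*
$$(\xi-\xi')\cap[\Gamma]=\sum_{\varrho:\,I_\varrho\ne\emptyset}\frac1{m_1!\cdots m_m!}\;j_{\varrho*}\big[P_\varrho\times\Gamma_{m_\varrho,J_\varrho}\big].$$

*Proof.* We bound the zero set of $\sigma$, find its multiplicity at generic points, and compare with the maps $j_\varrho$.

(1) Consider a stratum of $\mathfrak T^\circ_{m,J}$ with $e$ nodes. Let $I\subset[m]$ index the maps that have ghosts, and let $r=|\chi(u)|$. Exactly $r-(m-|I|)$ core maps are attached to ghosts, so
$$e=r-m+|I|+e',$$
where $e'\ge0$ counts the remaining nodes.

Suppose $\sigma(u,[w],\ell)=0$, with $u$ in this stratum. Since the vectors $\mathcal D_h(u)$ are independent, $w_i=0$ for $i\notin I$. Dividing (A3) by $|x|$ and passing to the limit shows that $\ell\subset\Lambda(u)$. The triples satisfying these two conditions form an orbifold of dimension
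$$(D_{m,J}-e)+(|I|-1)+(r-1)=q-1-e'.$$
Away from $\sigma^{-1}(0)$, the space $\Gamma$ is an open subset of $\mathbb PV$. Thus the complement of the original graph has dimension at most $q-1$, and $[\Gamma]$ exists by (3.2).

If $e'=0$, every ghost and every core map has a smooth domain. Recording the number of core maps and the marked points on each ghost gives a refinement $\varrho$ with $I_\varrho=I$. Let $W_\varrho$ be the set of all triples of this type with $\ell\subset\Lambda(u)$ and with $w_i\neq0$ exactly for $i\in I$. By the count above, the part of $\sigma^{-1}(0)$ outside the sets $W_\varrho$ has dimension at most $q-2$.

(2) Near the image in $\mathbb PV$ of a point of $W_\varrho$, normalize $w_{i_0}=1$ for some $i_0\in I$. The quantities $x_h$ of (A3) are $w_iz_h$ if $i\in I$ and $w_i$ if $i\notin I$. Therefore $p=(u,(w_i)_{i\in I-i_0})$ and $x\in\mathbb C^r$ are oriented coordinates on $\mathbb PV$, and
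$$\mathcal Dw=\sum_hx_h\mathcal D_h(u)+o(|x|)\qquad\text{as }x\to0.$$

Hence the Gauss map extends continuously to the ordinary blowup of $\mathbb C^r$ at the origin. On the exceptional divisor it is the linear isomorphism $\mathbb P^{r-1}\to\mathbb P\Lambda(u)$. The resulting map from the blown-up chart to $\Gamma$ is injective and proper over the chart, and its image contains the graph. It is thus a homeomorphism onto the part of $\Gamma$ over the chart, and it takes the exceptional divisor to $W_\varrho$. In particular, $W_\varrho$ is an open subset of $\sigma^{-1}(0)$.

In blowup coordinates $x=\zeta v$, with one entry of $v$ equal to $1$,
$$\sigma=\zeta\cdot\Big(\sum_hv_h\mathcal D_h(u)+o(1)\Big).$$
The second factor is a continuous frame of $\gamma'$. So $\sigma$ vanishes along $W_\varrho$ with multiplicity one.

(3) The preimage under $j_\varrho$ of $\bigcup_{\varrho'}W_{\varrho'}$ is the dense open set where $C$ and $u$ have smooth domains and $w_i\ne0$ for all $i\in I_\varrho$. There, $[w']\mapsto\ell$ is an isomorphism onto $\mathbb P\Lambda(u)$. So $j_\varrho$ maps this set onto $W_\varrho$, with degree $m_1!\cdots m_m!$ coming from the orderings within the blocks. By density, the whole image of $j_\varrho$ lies in $\sigma^{-1}(0)$.

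Both sides of the asserted identity therefore come from $H_{2q-2}(\sigma^{-1}(0))$. They have the same multiplicities along the sets $W_\varrho$, so they are equal by (3.2). ∎

We now define
$$N_{m,J}=\big\langle\hat\mu_{m,J}\,c(Q),[\Gamma_{m,J}]\big\rangle.\tag{3.6}$$

*Proof of Proposition 2.2.* Since $c(Q)=c(TX)/(1-\xi')$,
$$\frac{c(TX)}{1-\xi}=c(Q)+(\xi-\xi')\,\frac{c(Q)}{1-\xi}.$$
Multiply by $\hat\mu_{m,J}$ and evaluate on $[\Gamma]$.

The projection $\Gamma\to\mathbb PV$ is proper of degree one, and $1/(1-\xi)$ pushes forward from $\mathbb PV$ to $c(V)^{-1}$. So the left-hand side gives $m!\,G_{m,J}$. The first term on the right gives $N_{m,J}$, which is the term of the refinement with $I_\varrho=\emptyset$.

For the last term, apply Lemma 3.2. Under $j_\varrho$, the class $\xi$ comes from the first factor and $Q$ from the second. By (3.4), the refinement $\varrho$ contributes
$$\frac1{m_1!\cdots m_m!}\bigg(\int_{P_\varrho}\frac{\psi^{\mathbf c_{J_\varrho-J}}}{1-\xi}\bigg)N_{m_\varrho,J_\varrho}.$$
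Pushing forward to $K_\varrho$ turns the integral into $\prod_ib_{m_i}(\mathbf c_{J_i})$. The contribution is therefore $b(\varrho)N_{m_\varrho,J_\varrho}$. ∎

### 3.4 Topological Computations in Genus One

Proposition 2.1 restates the boundary formula of [Z2, Proposition 3.1], the starting point of [Z4], in terms of the numbers $N_{m,J}$. Since [Z2] does not treat descendants, we derive it from (A4).

*Proof of Proposition 2.1.* By (A2), $\overline{\mathfrak M}-R$ is the disjoint union of two open sets: the nondegenerate maps and $\mathfrak M'=\overline{\mathfrak M}-\overline{\mathfrak M}^0$. On the first set $\nu$ is regular, so the standard and reduced virtual classes agree there. On $\mathfrak M'$ the reduced class vanishes. We claim that
$$[\overline{\mathfrak M}]^{vir}\big|_{\mathfrak M'}=\sum_{m,J}\frac1{m!}\,(\iota_{m,J})_*\Big(e(\mathbb E^*\otimes Q)\cap\big[\overline{\mathcal M}_{1,[m]\sqcup J}\times\Gamma_{m,J}\big]\Big),\tag{3.7}$$
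where $\iota_{m,J}$ is composed with the projection $\Gamma_{m,J}\to\mathfrak T^\circ_{m,J}$.

Let
$$Z=\{u\in\mathfrak M':\bar\nu(u)\in\mathbb E^*\otimes\Lambda(u)\}.$$
By (A1), a stratum of $\mathfrak M'$ with $e$ nodes has dimension $D+n-e$. If $r=|\chi(u)|$, it meets $Z$ in dimension $D+r-e$. We have $e\ge r$, with equality only for a smooth torus with $r$ spheres attached directly, and such strata are open in $\mathfrak M'$. Let $Z^\circ\subset Z$ be the open subset where $e=r$ and all coefficients of $\bar\nu(u)$ in the basis $\mathcal D_h(u)$ are nonzero. It is an orbifold of dimension $D$, oriented as the zero set of $\bar\nu$ modulo $\Lambda$, and $\dim(Z-Z^\circ)\le D-1$. By (3.2), it suffices to show that each side of (3.7) comes from a closed set contained in $Z$ and has multiplicity one along $Z^\circ$.

The left-hand side is the limit as $\tau\to0$ of the cycles of $(\nu+\tau\nu')$-holomorphic maps. Near a point of $\mathfrak M'$, (A4) and the independence of the vectors $\mathcal D_h$ give $|\rho(z)|=O(\tau)$. Dividing the equation in (A4) by $\tau$ shows that every limit point in $\mathfrak M'$ lies in $Z$. Near $Z^\circ$ we have $\rho_h(z)=z_h$. After the substitution $z=\tau v$, the divided equation converges, uniformly for bounded $v$, to
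$$\sum_hv_h\mathcal D_h(u)+\bar\nu(u)=0.$$
This equation cuts out a copy of $Z^\circ$ transversally. By homotopy invariance of the degree on a normal slice, the multiplicity is one.

On the right-hand side, localize the Euler class by the section $\bar\nu$ modulo $\ell$ of $\mathbb E^*\otimes Q$. Its zero set maps properly to $\mathfrak M'$, and into $Z$ because $\ell\subset\Lambda(u)$. Only one pair $(m,J)$ contributes over a given point of $Z^\circ$, and there $\Gamma_{m,J}=\mathbb P\Lambda$. For each of the $m!$ orderings of the spheres, the section vanishes only at the line spanned by $\bar\nu(u)$. Its derivative along $\mathbb P\Lambda(u)$ at that line is a complex isomorphism onto $\mathbb E^*\otimes\Lambda/\ell$. Its projection to $\mathbb E^*\otimes TX/\Lambda$ is the section defining $Z^\circ$. After division by $m!$, the multiplicity is again one. This proves (3.7).

The difference of the two invariants is the value of $\hat\mu$ on (3.7). The space $\overline{\mathcal M}_{1,[m]\sqcup J}\times\Gamma_{m,J}$ has dimension $D+n-1$, and
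$$e(\mathbb E^*\otimes Q)=\sum_i(-\lambda)^i\,c_{n-1-i}(Q)$$
is the part of $c(Q)/(1+\lambda)$ of degree $2(n-1)$. By (3.5), the pair $(m,J)$ therefore contributes $f_m(\mathbf c_J)N_{m,J}/m!$. ∎

This completes the proof of Theorem 1A.

## References

[CL] H.-L. Chang and J. Li, *An algebraic proof of the hyperplane property of the genus one GW-invariants of quintics*, J. Differential Geom. 100 (2015).

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[I] E. Ionel, *Genus one enumerative invariants in $\mathbb P^n$ with fixed $j$ invariant*, Duke Math. J. 94 (1998).

[KM] M. Kontsevich and Yu. Manin, *Relations between the correlators of the topological sigma-model coupled to gravity*, Comm. Math. Phys. 196 (1998).

[LO] S. Lee and J. Oh, *Algebraic reduced genus one Gromov-Witten invariants for complete intersections in projective spaces*, arXiv:1809.10995; *Part 2*, arXiv:2004.07436.

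[LZ] J. Li and A. Zinger, *On the genus-one Gromov-Witten invariants of complete intersections*, J. Differential Geom. 82 (2009).

[P] R. Pandharipande, *Intersections of $\mathbb Q$-divisors on Kontsevich's moduli space $\overline M_{0,n}(\mathbb P^r,d)$ and enumerative geometry*, Trans. Amer. Math. Soc. 351 (1999).

[RSW] D. Ranganathan, K. Santos-Parker, and J. Wise, *Moduli of stable maps in genus one and logarithmic geometry, I*, Geom. Topol. 23 (2019).

[VZ] R. Vakil and A. Zinger, *A desingularization of the main component of the moduli space of genus-one stable maps into $\mathbb P^n$*, Geom. Topol. 12 (2008).

[X] G. Xu, *Reduced Gromov-Witten invariants without ghost bubble censorship*, arXiv:2604.13209.

[Z1] A. Zinger, *Enumeration of one-nodal rational curves in projective spaces*, Topology 43 (2004); math/0204236.

[Z2] A. Zinger, *Reduced genus-one Gromov-Witten invariants*, J. Differential Geom. 83 (2009), 407–460; math/0507103.

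[Z3] A. Zinger, *Intersections of tautological classes on blowups of moduli spaces of genus-one curves*, Michigan Math. J. 55 (2007); math/0603357.

[Z4] A. Zinger, *Standard vs. reduced genus-one Gromov-Witten invariants*, Geom. Topol. 12 (2008); arXiv:0706.0715.

[Z5] A. Zinger, *The reduced genus 1 Gromov-Witten invariants of Calabi-Yau hypersurfaces*, J. Amer. Math. Soc. 22 (2009), 691–737.
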